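# A short proof of the streaming bound for the Gaussian diversity index

Claude

*Autonomous unpublished manuscript*

## Abstract

Zhang (2026) showed that the Gaussian diversity index of $n$ points in $\mathbb R^d$ can be approximated in one pass using $O_d(\varepsilon^{-2d-4}\log^{O(d)}\frac{n}{\varepsilon\delta})$ words. We give a short, self-contained proof. The algorithm is min-hash with two counters, and the geometric step follows from the triangle inequality. The proof also improves $\varepsilon^{-2d-4}$ to $\varepsilon^{-d-2}$, and a small modification gives $\varepsilon^{-2}$.

## 1. Introduction

For a nonempty stream of points $x_1,\dots,x_n\in\mathbb R^d$ and a bandwidth $\sigma>0$, define the densities and the *diversity index* by
$$
D_i=\sum_{j}e^{-|x_i-x_j|^2/(2\sigma^2)},\qquad \mathrm{DI}=\sum_i\frac1{D_i}.
$$
Here $|\cdot|$ is the Euclidean norm. Note that $D_i\ge1$. Fix $0<\varepsilon<1/2$ and $0<\delta<1$. A *$(1+\varepsilon,\delta)$-approximation* is an estimate within a factor $1\pm\varepsilon$ of the true value with probability at least $1-\delta$.

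We use the model of Zhang [1]. The dimension is fixed, the stream is insertion-only, and a scalar occupies one word. Random reals and truly random hash functions are available. As in [1], $n$ is known in advance, and any polynomial upper bound on it serves equally well.

### Previous results

The quantity $\mathrm{DI}$ is the order-zero diversity of Leinster and Cobbold [2]. For general similarity functions, Liu and Zhang [3] showed that a one-pass constant-factor approximation needs $\Omega(n)$ bits. For the Gaussian kernel, the main theorem of [1] is the following.

> **Theorem** (Zhang [1, Theorem 2.1]). A $(1+\varepsilon,\delta)$-approximation to $\mathrm{DI}$ can be computed in one pass with $O_d\big(\varepsilon^{-2d-4}\log^{O(d)}\frac n{\varepsilon\delta}\big)$ words.

That paper also proves a lower bound of $\Omega_d(\log^{d/2}n)$ bits. We know of no other proof of Zhang's theorem and no better upper bound.

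### What is new

**Theorem 1.** *A $(1+\varepsilon,\delta)$-approximation to $\mathrm{DI}$ can be computed in one pass with*
$$
O_d\Big(\varepsilon^{-d-2}\,\log^{3d/2}\frac n\varepsilon\,\log\frac2\delta\Big)
$$
*words in the worst case.*

This implies Zhang's theorem for all values of the parameters. Section 2 contains the whole proof. Its only outside tools are Chebyshev's inequality and median amplification.

We keep the outline of [1]: round to a grid, bound the number of grid points near the data in terms of $\mathrm{DI}$, and sample those grid points. Our rounding lemma is essentially Lemma 2.2 of [1], and we reprove it. The rest becomes simpler in three ways.

1. **Densities are computed directly.** In [1], reciprocal densities are estimated by truncated minima of exponential variables. Four lemmas control the resulting bias, second moment, locality and variance. We observe that a sampled grid point can add up its truncated density exactly.
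2. **The packing bound comes from one pointwise inequality.** This inequality, (2) below, replaces a second grid, the classification of its boxes as good or bad, and a doubling-chain argument.
3. **One minimum does all the sampling.** Its location is a uniform sample, and its value estimates the size of the population. We need no sampling levels, capped dictionaries, overflow analysis or separate distinct-elements algorithm.

The sampling tools are classical. Min-hash sampling and size estimation by exponential ranks go back to Broder [4] and Cohen [5]. Keeping exact counts for hash-sampled items is the idea of distinct sampling [6]. Sampled grid cells are stored with information about their neighbourhoods in [7, 8].

The remaining parts are supplements and are not needed for Theorem 1. Section 3 reduces the dependence on $\varepsilon$ to $\varepsilon^{-2}$, up to logarithms. The appendix gives short proofs of the other two upper bounds in [1].

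## 2. Proof of Theorem 1

Divide all coordinates by $\sqrt2\,\sigma$, so that the kernel becomes $e^{-|x-y|^2}$. Put
$$
\eta=\frac{\varepsilon}{10},\qquad R=1+\sqrt{\ln(n/\eta)},\qquad \rho=\frac{\eta}{3R},\qquad G=\frac{\rho}{\sqrt d}\,\mathbb Z^d .
$$
Let $g(x)\in G$ be $x$ rounded down in each coordinate, so that $|x-g(x)|\le\rho$. Let $A$ be the set of grid points within distance $R$ of some stream point. For $a\in A$, put
$$
n_a=\#\{i:g(x_i)=a\},\qquad S_a=\sum_{j:\,|x_j-a|\le R}e^{-|x_j-a|^2}>0 .
$$
We will estimate
$$
F=\sum_{a\in A}\frac{n_a}{S_a}=\sum_i\frac1{S_{g(x_i)}}.
$$
Each term $n_a/S_a$ lies in $[0,2]$, because $S_a\ge n_ae^{-\rho^2}\ge n_a/2$.

### The sampler

Let $h$ be a hash function that gives the points of $G$ independent exponential values of mean 1. The sampler stores one grid point $a$ and two counters $c,s$. Initially $a$ is a dummy point with $h(a)=\infty$.

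> When a point $x$ arrives:
>
> 1. For each $b\in G$ with $|b-x|\le R$: if $h(b)<h(a)$, set $(a,c,s)\leftarrow(b,0,0)$.
> 2. If $|x-a|\le R$, add $e^{-|x-a|^2}$ to $s$. If $g(x)=a$, add $1$ to $c$.
>
> At the end, return $X=c/s$ and $H=h(a)$.

Let $a^*$ be the almost surely unique minimizer of $h$ on $A$. It is stored when the first stream point within distance $R$ of it arrives, and it is never replaced. Earlier points contribute to neither $n_{a^*}$ nor $S_{a^*}$. Hence $X=n_{a^*}/S_{a^*}$ exactly.

By symmetry, $a^*$ is uniform on $A$. Also, $\Pr[H>t]=e^{-|A|t}$, so $H$ is exponential with rate $|A|$. Therefore
$$
0\le X\le2,\qquad \mathbb EX=\frac F{|A|},\qquad \mathbb EH=\frac1{|A|},\qquad \operatorname{Var}H=(\mathbb EH)^2. \tag{1}
$$
In particular, $F=\mathbb EX/\mathbb EH$. The next two lemmas show that $F$ is close to $\mathrm{DI}$ and that $\mathbb EX$ is not too small.

### Two lemmas

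**Lemma 2 (rounding).** $e^{-\eta}\,\mathrm{DI}\le F\le e^{3\eta}\,\mathrm{DI}$.

*Proof.* Fix $i$ and let $a=g(x_i)$. If $|x_j-a|\le R$, then $|x_j-a|^2$ and $|x_j-x_i|^2$ differ by at most $\rho(2R+\rho)\le\eta$. Otherwise $|x_j-x_i|\ge R-1$, so $x_j$ contributes at most $\eta/n$ to $D_i$. Thus
$$
e^{-\eta}S_a\le D_i\le e^{\eta}S_a+\eta .
$$
Since $D_i\ge1$, we have $D_i-\eta\ge(1-\eta)D_i\ge e^{-2\eta}D_i$. Hence $e^{-\eta}/D_i\le1/S_a\le e^{3\eta}/D_i$. Sum over $i$. ∎

Let $L=R+\ln(2n)$. Any ball of radius $L$ contains at most
$$
V=\big(1+2L\sqrt d/\rho\big)^d=O_d\big(\varepsilon^{-d}\log^{3d/2}(n/\varepsilon)\big)
$$
grid points.

**Lemma 3 (packing).** $|A|\le4V\cdot\mathrm{DI}$.

*Proof.* Fix $a\in A$. Put $w_i=e^{-|x_i-a|}$ and $W=\sum_iw_i$, and note that $W\ge e^{-R}$. Since $t^2\ge t-\frac14$, we have $e^{-t^2}\le2e^{-t}$. The triangle inequality then gives, for every $i$,
$$
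w_iD_i\le2\sum_je^{-|a-x_i|-|x_i-x_j|}\le2W. \tag{2}
$$
The points farther than $L$ from $a$ have total weight at most $ne^{-L}=e^{-R}/2\le W/2$. So by (2),
$$
\sum_{i:\,|x_i-a|\le L}\frac1{D_i}\ \ge\sum_{i:\,|x_i-a|\le L}\frac{w_i}{2W}\ \ge\ \frac14 .
$$
Sum this over $a\in A$. Each index $i$ is counted at most $V$ times, so $V\cdot\mathrm{DI}\ge|A|/4$. ∎

### Averaging

By the two lemmas, $\mathbb EX=F/|A|\ge1/(8V)$. Since $0\le X\le2$,
$$
\operatorname{Var}X\le2\,\mathbb EX\le16V(\mathbb EX)^2 .
$$
Run $k=\lceil128V/\eta^2\rceil$ independent samplers, and let $\bar X$ and $\bar H$ be the averages of their outputs. By (1) and Chebyshev's inequality, each average is within a factor $1\pm\eta$ of its mean with probability at least $7/8$.

By the union bound, both events hold with probability at least $3/4$. In that case $\bar X/\bar H$ is within a factor $e^{\pm3\eta}$ of $F$. By Lemma 2 it is within a factor $e^{\pm6\eta}$ of $\mathrm{DI}$, and hence within a factor $1\pm\varepsilon$.

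The median of $O(\log(2/\delta))$ independent copies of $\bar X/\bar H$ is therefore a $(1+\varepsilon,\delta)$-approximation. Each sampler uses $O(d)$ words, including the loop in step 1. The total space is $O_d(V\varepsilon^{-2}\log(2/\delta))$ words, which proves Theorem 1. ∎

## 3. Supplement: removing the factor $\varepsilon^{-d}$

The fine grid was needed only because a single number $S_a$ represented the density on a whole cell. A Taylor polynomial, as in the fast Gauss transform [9], represents it on a cell of constant size.

**Theorem 4.** *A $(1+\varepsilon,\delta)$-approximation to $\mathrm{DI}$ can be computed in one pass with $O_d\big(\varepsilon^{-2}\log^{2d}\frac n\varepsilon\,\log\frac2\delta\big)$ words.*

*Proof.* Keep $\eta$, $R$ and $L$, but take $\rho=1$. The proof of Lemma 3 did not use the value of $\rho$, so the lemma now holds with $V=O_d(\log^d(n/\varepsilon))$.

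Let $m=\lceil e^2(R+1)^2\rceil$ and $T(t)=\sum_{r=0}^{m-1}(-t)^r/r!$. For $0\le t\le(R+1)^2$, Taylor's theorem gives
$$
|e^{-t}-T(t)|\le t^m/m!\le(et/m)^m\le e^{-m}\le\eta/n .
$$
For $a\in A$, define a polynomial in $z\in\mathbb R^d$ by
$$
Q_a(z)=\sum_{j:\,|x_j-a|\le R}T(|z-x_j|^2).
$$
It has at most $(2m)^d=O_d(\log^d(n/\varepsilon))$ coefficients.

Suppose $g(x_i)=a$. Each term of $D_i$ is either approximated in $Q_a(x_i)$ to within $\eta/n$, or is omitted and is at most $\eta/n$. Hence $|Q_a(x_i)-D_i|\le\eta\le\eta D_i$. It follows that $F'=\sum_i1/Q_{g(x_i)}(x_i)$ satisfies the bounds of Lemma 2.

Modify the sampler to accumulate the coefficients of $Q_a$ in place of $s$. Also store a point $y$: whenever an arriving point $x$ increases $c$, set $y\leftarrow x$ with probability $1/c$. Then $y$ is uniform among the stream points that round to $a$. Return $X=c/Q_a(y)$, or $X=0$ if $c=0$. This gives $\mathbb EX=F'/|A|$.

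A cell has diameter at most 1, so $D_i\ge n_a/e$ whenever $g(x_i)=a$. Hence $0\le X\le e/(1-\eta)<3$. The averaging argument now applies with $k=\lceil192V/\eta^2\rceil$, and each sampler uses $O_d(\log^d(n/\varepsilon))$ words. ∎

## Appendix: the density moments

The other two upper bounds in [1] concern $M_p=\sum_iD_i^p$. Write $K(x,y)=e^{-|x-y|^2}$ and $\eta=\varepsilon/10$ as before. In both proofs it suffices to succeed with probability $3/4$ and then take a median.

**Proposition 5** ([1, Theorem 3.1]). *A $(1+\varepsilon,\delta)$-approximation to $M_1$ can be computed in one pass with $O(\varepsilon^{-2}\log\frac2\delta)$ words.*

*Proof.* We combine random Fourier features [10] with a linear sketch [11]. Let $\omega\sim N(0,2I_d)$ and
$$
v(\omega)=\sum_j\big(\cos\langle\omega,x_j\rangle,\ \sin\langle\omega,x_j\rangle\big)\in\mathbb R^2 .
$$
Since $\mathbb E\cos\langle\omega,x-y\rangle=K(x,y)$, the variable $|v(\omega)|^2$ has mean $M_1\ge n$. It lies in $[0,n^2]$, so its variance is at most $n^2M_1\le nM_1^2$.

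Take $m=\lceil8n/\eta^2\rceil$ independent frequencies and put $u=m^{-1/2}(v(\omega_1),\dots,v(\omega_m))$. By Chebyshev's inequality, $|u|^2=(1\pm\eta)M_1$ with probability at least $7/8$.

For a standard Gaussian vector $z\in\mathbb R^{2m}$ and fixed $u$, the variable $\langle z,u\rangle^2$ has mean $|u|^2$ and variance $2|u|^4$. So the average of $\lceil16/\eta^2\rceil$ independent copies is $(1\pm\eta)|u|^2$ with probability at least $7/8$.

Each $\langle z,u\rangle$ is a sum over the stream and needs one counter. The frequencies and the entries of $z$ are read from hash functions. ∎

This matches the stated space bound of [1], although the update time here is polynomial in $n$ rather than polylogarithmic. The next result is [1, Theorem 4.1] with a factor $\log n$ removed.

**Proposition 6.** *For a fixed integer $p>1$, a $(1+\varepsilon,\delta)$-approximation to $M_p$ can be computed in one pass with $O_{p,d}(\varepsilon^{-2}n^{p/(p+1)}\log\frac2\delta)$ words, without knowing $n$.*

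*Proof.* Let $\Delta=\max_iD_i$, and let $N$ be the largest number of stream points in a unit cube of the integer grid. Summing over cubes gives $\Delta=O_d(N)$. The fullest cube gives $M_p\ge N(e^{-d}N)^p$. Hence $\Delta=O_{p,d}(M_p^{1/(p+1)})$.

Let $q_t=\min\{1,C\varepsilon^{-2}t^{-1/(p+1)}\}$, where $C=C(p,d)$ is large. Maintain $p+1$ independent samples $I_0,\dots,I_p$ of indices, together with their points. In each sample, an index receives a uniform label in $[0,1]$ and is kept at time $t$ if its label is at most $q_t$.

Abort if the total size at some time $t$ exceeds $B_t=6(p+1)C\varepsilon^{-2}t^{p/(p+1)}$. This is at least six times the expected size. By the Chernoff bound, the probability of aborting is at most $\sum_t2^{-B_t}\le1/8$. It remains to analyse the process without aborts.

Put $q=q_n$. For $u=(u_0,\dots,u_p)\in[n]^{p+1}$, let $f(u)=\prod_{\ell=1}^pK(x_{u_0},x_{u_\ell})$, so that $\sum_uf(u)=M_p$. Output the unbiased estimate
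$$
Z=q^{-(p+1)}\sum_{u\in I_0\times\dots\times I_p}f(u).
$$
It is exact if $q=1$, so assume $q<1$.

Fix the coordinates of $u$ in a nonempty set $J\subseteq\{0,\dots,p\}$. Then the sum of $f$ over the other coordinates is at most $\Delta^{p+1-|J|}$. Indeed, summing over each free $u_\ell$ with $\ell\ge1$ gives a factor at most $\Delta$. If $u_0$ is free, summing it against one fixed $u_\ell$ gives one more such factor. All remaining kernel values are at most 1.

If two tuples agree exactly on $J$, their inclusion indicators, each divided by $q^{p+1}$, have covariance $q^{-|J|}-1$. Therefore
$$
\operatorname{Var}Z\le M_p\sum_{J\ne\emptyset}q^{-|J|}\Delta^{p+1-|J|}
\le O_{p,d}(M_p^2)\sum_{J\neq\emptyset}\big(qM_p^{1/(p+1)}\big)^{-|J|}.
$$
Since $M_p\ge n$, we have $qM_p^{1/(p+1)}\ge C\varepsilon^{-2}$. For large $C$ the variance is thus at most $\varepsilon^2M_p^2/8$, and Chebyshev's inequality completes the proof. ∎
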